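\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\db}{\bar\partial}
\newcommand{\Dom}{\operatorname{Dom}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Completeness for slowly growing complex potentials]{Completeness of eigenfunctions for one-dimensional Schr\"odinger operators with slowly growing complex potentials}
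\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the operator $L=-\partial_x^2+cx^\alpha$ on the half-line, with a Dirichlet or Neumann boundary condition. We prove that its eigenfunctions are complete for every $\alpha>0$ if and only if $\Re c\ge0$. The case $c=i$ answers a question of Almog. For small $\alpha$, completeness is lost at $|\arg c|=\pi/2+(1+o(1))\sqrt{2\alpha}$. The proof reduces $L-\la$ to a pair of generalised Airy operators and deduces a convexity property for the growth of the resolvent of $L$.
\end{abstract}

\maketitle

\section{Introduction}

The eigenfunctions of a self-adjoint operator with compact resolvent form an orthonormal basis. Those of a non-self-adjoint operator need not even span a dense subspace: the operator $-\partial_x^2+ix$ in $L^2(\R)$ has compact resolvent and no eigenvalues at all (see \cite{Helffer}). The standard sufficient condition for completeness goes back to Keldysh and Lidskii (see \cite{GK,Lidskii}). It requires the numerical range to lie in a sector of opening less than $\pi/\rho$, where $\rho$ is the order of growth of the resolvent. For Schr\"odinger operators, $\rho$ is large when the potential grows slowly, and the condition then excludes all but nearly real potentials.

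The model case is
\begin{equation}\label{eq:L}
L=-\partial_x^2+cx^\alpha\quad\text{in }L^2(\R_+),\qquad \alpha>0,\quad c\in\C\setminus(-\infty,0].
\end{equation}
Here $\rho=1/2+1/\alpha$, and the classical condition reads
\begin{equation}\label{eq:classical}
|\arg c|<\frac{2\pi\alpha}{\alpha+2}.
\end{equation}
For $c=i$ this means $\alpha>2/3$. Almog \cite{Almog} asked whether the eigenfunctions of $-\partial_x^2+ix^\alpha$ remain complete for $0<\alpha\le2/3$. Several results beyond \eqref{eq:classical} are known for the Dirichlet problem. Savchuk and Shkalikov \cite{SS} proved completeness for $\alpha=1$ and $|\arg c|<5\pi/6$. Tumanov settled the endpoint $\alpha=2/3$ of Almog's problem in \cite{Tum1}. In \cite{Tum2} he showed that the range \eqref{eq:classical} can be enlarged for each $\alpha\in(0,2)$, which for $c=i$ reaches some exponents below $2/3$. To our knowledge, the problem has remained open for small $\alpha$, and no pair $(\alpha,c)$ with an incomplete system of eigenfunctions was known.

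One step of our proof resembles the method used by Arnal \cite{Arnal} for the damped wave equation, which builds on work of Arnal and Siegl \cite{AS}. There the symbol of a second order operator vanishes near two frequencies $\pm b$. Near each of them the operator is replaced by a first order one, namely the generalised Airy operator $-\partial_x+a$ or its adjoint $\partial_x+a$. Since $a\to+\infty$ at both ends of the line, these two operators have empty spectrum, and sharp resolvent estimates follow. Operators of the same form appear in the first order system for $L-\la$ with $\la$ inside the numerical range. The coefficient $a$ is then a positive multiple of $\Im(cx^\alpha-\la)$, and it changes sign. As a result, the two first order equations determine $(L-\la)^{-1}f$ up to a single scalar. That scalar is nearly holomorphic in $\la$, and this restricts the growth of the resolvent far more than the Phragm\'en--Lindel\"of principle does. We need exponential accuracy, so we separate the two frequencies in $x$-space instead of using Fourier cut-offs.

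The main result is Theorem~\ref{thm:main}. It gives completeness for
\[
|\arg c|\le\frac\pi2+\frac{\pi\alpha}{\alpha+2},
\]
and so answers Almog's question affirmatively for all $\alpha>0$. It also shows that completeness fails for any $c$ with $\Re c<0$ once $\alpha$ is small, and it locates the transition asymptotically. Both statements come from a criterion, Theorem~\ref{thm:criterion}, involving one explicit action integral $g$. Incompleteness is equivalent to the existence of $f\ne0$ such that $u(\la)=(L-\la)^{-1}f$ is entire, and the argument runs as follows.
\begin{enumerate}[\upshape (1),wide]
\item In Proposition~\ref{prop:type} we show that such a function $u$ has order $\rho$ and finite type. Its growth along the ray $\arg\la=\vp$ is therefore described by an indicator $m(\vp)$.
\item In Proposition~\ref{prop:convex} we use the first order reduction to prove that $m-g$ is trigonometrically convex wherever $m>0$.
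\item Proposition~\ref{prop:Y} gives $m\le2g$ on the relevant rays. If $g(\vp-\pi/\rho)<g(\vp)$ for all $\vp$, these two facts force $m=0$, and we deduce that $f=0$.
\item If the opposite inequality holds at a suitable angle, we construct a nearly holomorphic family of pseudomodes. We correct it to an entire function $u$ by solving a $\db$-equation.
\end{enumerate}

Some ingredients have earlier sources. The study of completeness for \eqref{eq:L} through the decaying solution and a scalar entire function follows \cite{SS,Tum1,Tum2}. Pseudomodes for complex potentials go back to Davies \cite{Davies}; see also \cite{KS}. The description of the exponentially large part of a resolvent by one scalar satisfying a $\db$-equation is familiar from the work of Hager on random perturbations (see \cite{Hager,Sjostrand}).

Section~\ref{sec:prelim} fixes notation and recalls the facts we need. The results are stated in Section~\ref{sec:results}. Section~\ref{sec:first} contains the estimates obtained from the first order reduction, and Section~\ref{sec:L} the proof of the criterion. In Section~\ref{sec:small} we evaluate the criterion for small $\alpha$.

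\section{Notation and preliminaries}\label{sec:prelim}

We write $\R_+=(0,\infty)$. The norm of $L^2(\R_+)$ is $\|\cdot\|$ and that of $L^2(I)$ is $\|\cdot\|_I$. Primes on functions of $x$ denote derivatives in $x$, and $\db=\partial/\partial\bar\la$. Square roots are principal. We write $a\ls b$ if $a\le Cb$ with $C$ independent of the asymptotic parameter, and $a\approx b$ if $a\ls b\ls a$.

A dilation and complex conjugation reduce \eqref{eq:L} to the case $c=e^{i\theta}$ with $0\le\theta<\pi$. The case $\theta=0$ is self-adjoint. For $0<\theta<\pi$ we set
\begin{equation}\label{eq:par}
V(x)=e^{i\theta}x^\alpha,\qquad \rho=\frac12+\frac1\alpha,\qquad \ell=\frac\pi\rho=\frac{2\pi\alpha}{\alpha+2},\qquad \gamma=\frac{2\theta}{\alpha+2}.
\end{equation}
Note that
\begin{equation}\label{eq:gamma}
0<\theta-\gamma=\frac{\theta}{2\rho}<\ell.
\end{equation}
We denote by $\Sigma$ the closed sector $\{re^{i\vp}:r\ge0,\ 0\le\vp\le\theta\}$ and by $\Sigma^\circ$ its interior.

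\subsection{Trigonometric convexity}\label{ssec:trig}
A continuous function $k$ on $[a,b]$ is called trigonometrically convex if $k''+\rho^2k\ge0$ in the sense of distributions on $(a,b)$. Equivalently, $r^\rho k(\vp)$ is locally a subharmonic function of $re^{i\vp}$. Such a function has the following properties (see \cite[Lecture~8]{Levin}).
\begin{enumerate}[\upshape (T1)]
\item If $b-a<\ell$ and $k(a),k(b)\le0$, then $k\le0$ on $[a,b]$.
\item If $\vp,\vp+\ell\in[a,b]$, then $k(\vp)+k(\vp+\ell)\ge0$.
\item If $k$ is $C^1$ near $\vp_1\in(a,b)$, then for $\vp\in[a,b]$ with $|\vp-\vp_1|\le\ell$,
\[
k(\vp)\ge k(\vp_1)\cos\rho(\vp-\vp_1)+\rho^{-1}k'(\vp_1)\sin\rho(\vp-\vp_1).
\]
\end{enumerate}
Let $v$ be subharmonic in $\C$ with $0\le v(\la)\ls1+|\la|^\rho$. Its indicator $\limsup_{r\to\infty}r^{-\rho}v(re^{i\vp})$ is continuous and trigonometrically convex. The proof in \cite[Lecture~8]{Levin} applies, since it uses only the Phragm\'en--Lindel\"of principle. We also use the following form of that principle. If an entire function of order at most $\rho'$ is polynomially bounded on finitely many rays, and the angles between consecutive rays are less than $\pi/\rho'$, then it is a polynomial.

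\subsection{Schr\"odinger operators with complex power potentials}\label{ssec:op}
The operator $L$ is defined by the form $\|w'\|^2+c\|x^{\alpha/2}w\|^2$. In the Neumann case the form domain is $\{w\in W^{1,2}(\R_+):x^{\alpha/2}w\in L^2\}$. In the Dirichlet case we add the condition $w(0)=0$. We put $\Gamma w=w'(0)$ in the Dirichlet case and $\Gamma w=w(0)$ in the Neumann case. This functional is bounded on $\Dom(L)$ with the graph norm.

Let $H$ be the self-adjoint operator with $c=1$. In the sense of forms,
\begin{equation}\label{eq:sect}
\Re\big(e^{-i\theta/2}L\big)=\cos(\theta/2)\,H.
\end{equation}
Thus $e^{-i\theta/2}L$ is m-sectorial with compact resolvent, and
\begin{equation}\label{eq:numrange}
\|(L-\la)^{-1}\|\le\frac1{\operatorname{dist}(\la,\Sigma)},\qquad\la\notin\Sigma.
\end{equation}
By Neumann bracketing, $H$ has $O(R^\rho)$ eigenvalues in $[0,R]$ for $R\ge1$.

The operators $c^{-2/(\alpha+2)}L$ form a holomorphic family in $c\in\C\setminus(-\infty,0]$. By dilation, their unitary equivalence class does not depend on $|c|$. Analytic perturbation theory \cite[Ch.~VII]{Kato} then shows that their eigenvalues and algebraic multiplicities do not depend on $c$. Hence, as is well known,
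\begin{equation}\label{eq:spec}
\sigma(L)=e^{i\gamma}\sigma(H)\subset e^{i\gamma}\R_+,
\end{equation}
and all eigenvalues are algebraically simple. We say that $L$ is \emph{complete} if its eigenfunctions span a dense subspace of $L^2(\R_+)$.

\begin{lemma}\label{lem:entire}
The operator $L$ is not complete if and only if there is $0\ne f\in L^2(\R_+)$ such that $u(\la)=(L-\la)^{-1}f$ extends to an entire function of $\la$.
\end{lemma}
\begin{proof}
The function $u$ is entire exactly when every Riesz projection of $L$ annihilates $f$. This means that $f$ is orthogonal to all eigenfunctions of $L^*$. These are the complex conjugates of the eigenfunctions of $L$.
\end{proof}

In this situation $(L-\la)u(\la)=f$ for every $\la\in\C$, because $L$ is closed, and $u$ is entire with values in $\Dom(L)$.

\subsection{Scaling and the action integral}\label{ssec:action}
For $r>0$, let $h=r^{-\rho}$ and $(U_rw)(x)=r^{1/(2\alpha)}w(r^{1/\alpha}x)$. Then $U_r$ is unitary and
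\begin{equation}\label{eq:scale}
U_r(L-rz)U_r^{-1}=r(L_h-z),\qquad L_h=-h^2\partial_x^2+V.
\end{equation}

Let $\Pi$ be the half-plane $\{z:\theta-\pi<\arg z<\theta\}$. It contains $\Sigma^\circ$ and does not meet $(-\infty,0]$. If $z\in\Pi$, then $z-V(x)\in\Pi$ for all $x\ge0$. The functions
\[
p(x,z)=\sqrt{z-V(x)},\qquad S(x,z)=\int_0^xp(t,z)\dd t
\]
are therefore holomorphic in $z\in\Pi$. We have $\Re p>0$, and $\Im p$ has the sign of $\Im(z-V)$. For $z\in\Sigma$ we define
\begin{equation}\label{eq:g}
x_*=x_*(z)=\Big(\frac{\Im z}{\sin\theta}\Big)^{1/\alpha},\qquad g(z)=\int_0^{x_*}\Im\sqrt{z-V(x)}\dd x.
\end{equation}
The point $x_*$ is the only solution of $\Im V(x)=\Im z$. For $z\in\Sigma^\circ$, the number $p_*=p(x_*,z)$ is positive and
\begin{equation}\label{eq:gmax}
g(z)=\max_{x\ge0}\Im S(x,z).
\end{equation}
The function $g$ is continuous on $\Sigma$ and homogeneous of degree $\rho$. We abbreviate $g(e^{i\vp})$ to $g(\vp)$.

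\begin{lemma}\label{lem:g}
The function $g(\vp)$ is trigonometrically convex on $[0,\theta]$, real analytic on $(0,\theta)$ and positive on $(0,\theta]$. It satisfies $g(\vp)=O(\vp^{1+1/\alpha})$ as $\vp\to0$. Moreover,
\begin{equation}\label{eq:mono}
g(\vp')<g(\vp)\qquad\text{if }\ 0\le\vp'<\vp\le\theta\ \text{ and }\ \vp+\vp'\le\pi.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:gmax}, $g$ is a continuous supremum of harmonic functions, so it is subharmonic in $\Sigma^\circ$. Analyticity, positivity and the bound at $0$ follow from \eqref{eq:g} on substituting $x=tx_*$. In the upper half-plane, $\Im\sqrt w=((|w|-\Re w)/2)^{1/2}$ increases with $\Im w$ and strictly decreases with $\Re w$. The conditions in \eqref{eq:mono} give $\sin\vp'\le\sin\vp$ and $\cos\vp'>\cos\vp$. Passing from $\vp'$ to $\vp$ thus increases the integrand in \eqref{eq:g} strictly and does not shorten the interval of integration.
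\end{proof}

\section{Assumptions and statement of the main result}\label{sec:results}

\begin{assumption}\label{asm}
The exponent satisfies $\alpha>0$, and $c\in\C\setminus(-\infty,0]$. The operator $L$ is the Dirichlet or the Neumann realisation of $-\partial_x^2+cx^\alpha$ in $L^2(\R_+)$.
\end{assumption}

\begin{theorem}\label{thm:main}
Let Assumption~\ref{asm} hold.
\begin{enumerate}[\upshape (i)]
\item The operator $L$ is complete if
\[
|\arg c|\le\frac\pi2+\frac{\pi\alpha}{\alpha+2}.
\]
\item For every $\eps\in(0,1)$ there is $\alpha_0>0$ with the following property. If $\alpha<\alpha_0$, then
\begin{align*}
&L\text{ is complete} &&\text{for }\ |\arg c|\le\frac\pi2+(1-\eps)\sqrt{2\alpha},\\
&L\text{ is not complete} &&\text{for }\ |\arg c|\ge\frac\pi2+(1+\eps)\sqrt{2\alpha}.
\end{align*}
\end{enumerate}
\end{theorem}

Both parts are consequences of the next theorem, in which we use the notation \eqref{eq:par} and \eqref{eq:g}.

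\begin{theorem}\label{thm:criterion}
Let Assumption~\ref{asm} hold with $c=e^{i\theta}$ and $0<\theta<\pi$.
\begin{enumerate}[\upshape (i)]
\item If $g(\vp-\ell)<g(\vp)$ whenever $\ell\le\vp\le\theta$, then $L$ is complete.
\item If $g(\vp-\ell)>g(\vp)$ for some $\vp$ with $\ell\le\vp<\gamma$, then $L$ is not complete.
\end{enumerate}
\end{theorem}

\begin{remark}
The classical condition \eqref{eq:classical} is the case $\theta<\ell$, in which the hypothesis of Theorem~\ref{thm:criterion}(i) is empty. For $\alpha=1$, Theorem~\ref{thm:main}(i) gives the bound $5\pi/6$ of \cite{SS} and includes the endpoint.
\end{remark}

We record two consequences.

\begin{corollary}\label{cor:iff}
Let $c\in\C\setminus(-\infty,0]$. The operator $L$ is complete for all $\alpha>0$ if and only if $\Re c\ge0$. The same is true of $-\partial_x^2+c|x|^\alpha$ in $L^2(\R)$. In particular, the eigenfunctions of $-\partial_x^2+i|x|^\alpha$ are complete for every $\alpha>0$, on the half-line and on the line.
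\end{corollary}
\begin{proof}
The first claim is immediate from Theorem~\ref{thm:main}. Splitting into odd and even functions identifies the operator on the line with the orthogonal sum of the Dirichlet and Neumann realisations.
\end{proof}

\begin{corollary}
Let $c=i$ and $\alpha>0$. No non-zero orbit of the contraction semigroups $e^{-tL}$ and $e^{itL}$ decays faster than every exponential.
\end{corollary}
\begin{proof}
Let $f\ne0$. By Corollary~\ref{cor:iff} and Lemma~\ref{lem:entire}, the Riesz projection $P$ at some eigenvalue $\mu$ satisfies $Pf\ne0$. Now use $Pe^{-tL}f=e^{-t\mu}Pf$ and $Pe^{itL}f=e^{it\mu}Pf$.
\end{proof}

\section{The associated first order operators}\label{sec:first}

In this section $h>0$ is small and we consider solutions of
\begin{equation}\label{eq:ode}
-h^2w''+(V-z)w=f.
\end{equation}
Implicit constants and $o(1)$ terms are uniform for $x$ and $z$ in compact subsets of the ranges indicated. We put
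\[
E_w=|w|+h|w'|,\qquad J_w=h^2\Im(w'\overline w).
\]
The equation gives
\begin{equation}\label{eq:flux}
J_w'=\Im(V-z)|w|^2-\Im(f\overline w).
\end{equation}
Let $z$ be bounded and let $I$ be an interval of length $h$ in a bounded subset of $[0,\infty)$. Rescaling $I$ to unit length and using the Sobolev inequality, we obtain
\begin{equation}\label{eq:local}
\sup_IE_w\ls h^{-1/2}\big(\|w\|_I+\|f\|_I\big).
\end{equation}

For $z\in\Pi$ we separate the two frequencies $\pm p$ by setting $v_\pm=hw'\pm ipw$. Then \eqref{eq:ode} becomes
\begin{equation}\label{eq:system}
hv_\pm'\mp ipv_\pm=\pm\frac{hp'}{2p}(v_+-v_-)-f.
\end{equation}
Up to sign and a unimodular factor, the operators on the left are the generalised Airy operators $\mp h\partial_x+a$ with $a=-\Im p$.

\begin{lemma}\label{lem:gronwall}
Let $z\in\Pi$, and let $w$ solve \eqref{eq:ode} on the interval $I$ with endpoints $x_0,x_1\ge0$, taken in either order. Then
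\[
E_w(x_1)\ls\exp\Big(\frac1h\int_I|\Im p|\Big)\Big(E_w(x_0)+\frac1h\int_I|f|\Big).
\]
\end{lemma}
\begin{proof}
On bounded intervals $|p|\approx1$, so $E_w\approx|v_+|+|v_-|$. Also $\int_I|p'/p|\ls1$, because $V'$ is integrable at $0$. Apply Gronwall's inequality to \eqref{eq:system}.
\end{proof}

For $z\in\Sigma^\circ$, the coefficient $a$ is negative on $I_-=(0,x_*)$ and positive on $I_+=(x_*,\infty)$. The next proposition shows that a solution is controlled on both intervals by the single number
\[
\beta w=v_-(x_*)=hw'(x_*)-ip_*w(x_*).
\]

\begin{proposition}\label{prop:energy}
Let $z\in\Sigma^\circ$ and let $w$ solve \eqref{eq:ode} on $I\in\{I_-,I_+\}$, with $f\in L^2(I)$. If $I=I_-$, assume that $w$ satisfies the boundary condition at $0$. If $I=I_+$, assume that $w,w'\in L^2(I)$. Then
\begin{gather}
\int_I|\Im(V-z)||w|^2+\frac h{4p_*}|v_+(x_*)|^2\le\frac h{4p_*}|\beta w|^2+\|f\|_I\|w\|_I,\label{eq:energy}\\
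\|w\|_I\ls|\beta w|+h^{-1}\|f\|_I.\label{eq:apriori}
\end{gather}
\end{proposition}
\begin{proof}
Since $p_*$ is real,
\[
J_w(x_*)=\frac h{4p_*}\big(|v_+(x_*)|^2-|\beta w|^2\big).
\]
In the first case $J_w(0)=0$. In the second case $J_w$ is integrable, so it tends to $0$ along a sequence $x\to\infty$. Integrating \eqref{eq:flux} over $I$ gives \eqref{eq:energy}.

By \eqref{eq:energy}, $E_w(x_*)^2\ls|\beta w|^2+h^{-1}\|f\|_I\|w\|_I$. Lemma~\ref{lem:gronwall} then yields
\[
\int_{I\cap\{|x-x_*|<h\}}|w|^2\ls h|\beta w|^2+\|f\|_I\|w\|_I+\|f\|_I^2.
\]
For $|x-x_*|\ge h$ we have $|\Im(V-z)|\gs h$. Using \eqref{eq:energy} once more, we find
\[
\|w\|_I^2\ls|\beta w|^2+h^{-1}\|f\|_I\|w\|_I+\|f\|_I^2,
\]
and \eqref{eq:apriori} follows.
\end{proof}

We turn to the homogeneous equation. Let $s=s(\cdot,z)$ be its solution with $s(0)=0$, $hs'(0)=1$ in the Dirichlet case, and with $s(0)=1$, $s'(0)=0$ in the Neumann case.

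\begin{lemma}\label{lem:s}
For each $z\in\Sigma^\circ$ there is $\delta>0$ such that $|\beta s|\ge e^{\delta/h}$ for all small $h$.
\end{lemma}
\begin{proof}
For $x\le x_*$, let $N(x)=\int_0^x|\Im(V-z)||s|^2$. By \eqref{eq:flux}, $N(x)=-J_s(x)\le hE_s(x)^2$. If $x+h\le x_*/2$, then \eqref{eq:local} gives
\[
N(x+h)-N(x)\gs\|s\|_{(x,x+h)}^2\gs hE_s(x)^2.
\]
Hence $N(h)\gs h$ and $N(x+h)\ge(1+\delta')N(x)$, with $\delta'>0$ independent of $h$. It follows that $N(x_*)$ is exponentially large. By \eqref{eq:energy}, $N(x_*)\ls h|\beta s|^2$.
\end{proof}

For $z\notin\sigma(L_h)$, let $Y=Y(\cdot,z)$ be the solution of the homogeneous equation with $Y,Y',x^{\alpha/2}Y\in L^2$ and
\[
h(s'Y-sY')=1.
\]
This normalisation means $Y(0)=1$ in the Dirichlet case and $hY'(0)=-1$ in the Neumann case. If $\chi\in C_c^\infty([0,\infty))$ has the same normalisation at $0$, then
\[
Y=\chi-(L_h-z)^{-1}\big(-h^2\chi''+(V-z)\chi\big).
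\]
So $Y$ exists, is unique, and is holomorphic in $z$. The resolvent is given by
\begin{equation}\label{eq:green}
\big((L_h-z)^{-1}f\big)(x)=\frac1h\Big(Y(x)\int_0^xsf+s(x)\int_x^\infty Yf\Big).
\end{equation}
By a \emph{decaying solution} we mean a non-zero solution $y$ of the homogeneous equation with $y,y'\in L^2(\R_+)$. One exists for every $z$: take $Y$ or an eigenfunction.

\begin{lemma}\label{lem:y}
Let $y$ be a decaying solution.
\begin{enumerate}[\upshape (i)]
\item If $z\in\Pi$, $x\ge0$ and $\Im V(x)>\Im z$, then $y(x)\ne0$ and
\[
\frac{hy'(x)}{y(x)}=-ip(x,z)+o(1),\qquad\|y\|^2_{(x,\infty)}\ls h|y(x)|^2.
\]
\item If $z\in\Sigma^\circ$ and $X>x_*$, then
\[
h\log\frac{|y(X)|}{E_y(x_*)}=\Im S(X,z)-g(z)+o(1).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $\delta=\Im(V(x)-z)>0$. By \eqref{eq:flux}, $\delta\|y\|^2_{(x,\infty)}\le-J_y(x)$, so $y(x)\ne0$. Normalise $y(x)=1$ and put $M=hy'(x)$. Then
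\[
\|y\|^2_{(x,\infty)}\le h|M|/\delta.
\]
Let $p_0=p(x,z)$ and $e(t)=\exp(-ip_0(t-x)/h)$. This function decays as $t\to\infty$, because $\Im p_0<0$. We have $h^2(y'e-ye')'=(V-V(x))ye$, and integration over $(x,\infty)$ gives
\[
h|M+ip_0|\le\|y\|_{(x,\infty)}\|(V-V(x))e\|_{(x,\infty)}.
\]
The square of the last norm equals
\[
h\int_0^\infty|V(x+ht)-V(x)|^2e^{2t\Im p_0}\dd t=o(h).
\]
Thus $|M+ip_0|\le o(1)|M|^{1/2}$, which proves both claims.

(ii) Let $\eta>0$ be small. Integrating (i) gives
\[
h\log\frac{|y(X)|}{|y(x_*+\eta)|}=\Im\big(S(X,z)-S(x_*+\eta,z)\big)+o(1),
\]
and $|y(x_*+\eta)|\approx E_y(x_*+\eta)$. By Lemma~\ref{lem:gronwall}, applied in both directions, $h\log E_y$ changes by at most $C\eta+o(1)$ between $x_*$ and $x_*+\eta$. Let $h\to0$ and then $\eta\to0$.
\end{proof}

Lemma~\ref{lem:y} says nothing about $y$ on $I_-$ when $z\in\Sigma^\circ$. We recover the missing information from the location of the spectrum.

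\begin{proposition}\label{prop:Y}
Let $0<\arg z<\gamma$ and $X>x_*(z)$. Then, locally uniformly in $(X,z)$,
\begin{gather}
h\log|Y(X,z)|=\Im S(X,z)+o(1),\label{eq:Y}\\
h\log\|(L_h-z)^{-1}\|\le2g(z)+o(1).\label{eq:res}
\end{gather}
\end{proposition}
\begin{proof}
Fix $X>0$ and consider the convex open set
\[
D=\{z:\ \theta-\pi<\arg z<\gamma,\ \ \Im z<\Im V(X)\}\subset\Pi.
\]
By \eqref{eq:spec} and Lemma~\ref{lem:y}(i), the function $Y(X,\cdot)$ is holomorphic and has no zeros in $D$. Hence $G_h=h\log|Y(X,\cdot)|$ is harmonic in $D$. Lemmas~\ref{lem:gronwall} and \ref{lem:y}(i) give
\[
1\le E_Y(0)\ls e^{C/h}E_Y(X)\ls e^{C/h}|Y(X)|,
\]
so the functions $G_h$ are locally uniformly bounded below.

If $z\in D$ and $\Im z<0$, then Lemma~\ref{lem:y}(i) applies on all of $[0,X]$. It shows that $|Y(0)|\approx1$ for either boundary condition, and that $G_h(z)\to\Im S(X,z)$. By Harnack's inequality, the $G_h$ form a normal family in $D$ as $h\to0$. Every limit is harmonic and agrees with $\Im S(X,\cdot)$ on an open subset of $D$, hence on all of $D$. This proves \eqref{eq:Y} for fixed $X$. Uniformity in $X$ follows from Lemma~\ref{lem:y}(i).

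Now let $X=x_*+\eta$ with $\eta>0$ small. By Lemma~\ref{lem:gronwall}, $E_s\ls e^{(g(z)+C\eta)/h}$ on $[0,X]$. By \eqref{eq:Y}, \eqref{eq:gmax} and Lemma~\ref{lem:y}(i),
\[
E_Y(X)+\|Y\|_{(X,\infty)}\le e^{(g(z)+o(1))/h}.
\]
For $w=(L_h-z)^{-1}f$, formula \eqref{eq:green} and its derivative give
\[
E_w(X)\le e^{(2g(z)+C\eta+o(1))/h}\|f\|.
\]
By Lemma~\ref{lem:gronwall}, the same bound holds for $|\beta w|$ with a larger $C$. Apply \eqref{eq:apriori} on $I_-$ and $I_+$, and let $\eta\to0$.
\end{proof}

\section{The operator $L$}\label{sec:L}

\subsection{Proof of Theorem~\ref{thm:criterion}(i)}
Let $f\in L^2(\R_+)$ with $\|f\|\le1$, and suppose that $u(\la)=(L-\la)^{-1}f$ is entire. By Lemma~\ref{lem:entire}, we must show that $f=0$. We write $u(x,\la)$ for the value of $u(\la)$ at $x$. With $h=r^{-\rho}$, set
\begin{equation}\label{eq:uh}
u_h(z)=rU_ru(rz),\qquad\text{so that}\qquad(L_h-z)u_h(z)=U_rf.
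\end{equation}

\subsubsection{Step 1: the indicator}

\begin{proposition}\label{prop:type}
We have $\log(1+\|u(\la)\|)\ls1+|\la|^\rho$ for all $\la\in\C$.
\end{proposition}
\begin{proof}
This is a standard determinant argument. For $R\ge1$, let $Q$ be the spectral projection of $H$ for the interval $[0,5R/\cos(\theta/2)]$. Its rank satisfies $n\ls R^\rho$. Put $\widetilde L=L+5Re^{i\theta/2}Q$. By \eqref{eq:sect}, $\Re(e^{-i\theta/2}\widetilde L)\ge5R$. Hence $\|(\widetilde L-\la)^{-1}\|\le1/R$ for $|\la|\le4R$. On this disc,
\[
L-\la=(1-B(\la))(\widetilde L-\la),\qquad B(\la)=5Re^{i\theta/2}Q(\widetilde L-\la)^{-1}.
\]
The operator $B(\la)$ has rank at most $n$ and norm at most $5$. Therefore $d=\det(1-B)$ is holomorphic, $|d|\le6^n$, and $|d|\,\|(1-B)^{-1}\|\le6^n$ wherever $d\ne0$ (see \cite[Thm.~V.5.1]{GK}). It follows that
\[
\log\|u(\la)\|\le W(\la),\qquad W=\log(6^n/|d|)\ge0.
\]
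At $\la_0=-Re^{i\theta/2}$ we have $\|(L-\la_0)^{-1}\|\le1/R$ and
\[
(1-B(\la_0))^{-1}=1+5Re^{i\theta/2}Q(L-\la_0)^{-1}.
\]
Thus $|d(\la_0)|\ge6^{-n}$ and $W(\la_0)\le2n\log6$.

Let $P$ be the Poisson integral of $W$ over the circle $|\la|=4R$. Since $W$ is superharmonic, $P(\la_0)\le W(\la_0)$. Harnack's inequality gives $P\ls n$ for $|\la|\le R$. Finally, $\log\|u\|\le P$ because $\log\|u\|$ is subharmonic.
\end{proof}

The function $\log(1+\|u\|)$ is subharmonic. Its indicator
\[
m(\vp)=\limsup_{r\to\infty}r^{-\rho}\log\big(1+\|u(re^{i\vp})\|\big)
\]
is therefore non-negative, continuous and trigonometrically convex. We extend it to $\C$ by $m(z)=|z|^\rho m(\arg z)$, so that
\[
m(z)=\limsup_{h\to0}h\log\big(1+\|u_h(z)\|\big).
\]
By \eqref{eq:numrange}, continuity and \eqref{eq:res},
\begin{equation}\label{eq:mbounds}
m=0\ \text{ outside }\Sigma^\circ,\qquad m(\vp)\le2g(\vp)\ \text{ for }0\le\vp<\gamma.
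\end{equation}

\subsubsection{Step 2: convexity of $m-g$}

\begin{proposition}\label{prop:convex}
The function $m-g$ is subharmonic in $\{z\in\Sigma^\circ:m(z)>0\}$.
\end{proposition}
\begin{proof}
Let $m(z_0)>0$. Choose $X>x_*(z_0)$ close to $x_*(z_0)$, and then a small closed disc $\Delta\subset\Sigma^\circ$ centred at $z_0$, such that
\begin{equation}\label{eq:disc}
X>x_*(z)\quad\text{and}\quad m(z)>g(z)-\Im S(X,z)\ge0\qquad\text{for }z\in\Delta.
\end{equation}
This is possible by continuity and \eqref{eq:gmax}. We claim that
\begin{equation}\label{eq:claim}
\limsup_{h\to0}\big(h\log|u_h(X,z)|-\Im S(X,z)\big)=m(z)-g(z),\qquad z\in\Delta.
\end{equation}

Fix $z\in\Delta$. By \eqref{eq:apriori} and \eqref{eq:local},
\[
\|u_h\|\ls|\beta u_h|+h^{-1},\qquad|\beta u_h|\ls h^{-1/2}(\|u_h\|+1).
\]
As $m(z)>0$, this gives $\limsup h\log|\beta u_h|=m(z)$.

Let $y$ be a decaying solution. By \eqref{eq:energy} on $I_+$, we have $\beta y\ne0$ and $E_y(x_*)\approx|\beta y|$. Normalise $\beta y=1$ and write
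\[
u_h=(\beta u_h)\,y+w\quad\text{on }I_+.
\]
Then $\beta w=0$, so \eqref{eq:apriori} and \eqref{eq:local} give $|w(X)|\ls h^{-3/2}$. By Lemma~\ref{lem:y}(ii),
\[
\limsup_{h\to0}h\log|(\beta u_h)\,y(X)|=m(z)+\Im S(X,z)-g(z).
\]
The right-hand side is positive by \eqref{eq:disc}. The term $w(X)$ is therefore negligible, and \eqref{eq:claim} follows.

The point $X$ does not depend on $z$, so the functions under the upper limit in \eqref{eq:claim} are subharmonic in $z$. By Proposition~\ref{prop:type} and \eqref{eq:local}, they are bounded above on $\Delta$, uniformly in $h$. Take any circle in $\Delta$, and a sequence $h\to0$ realising the upper limit at its centre. Fatou's lemma shows that $m-g$ satisfies the sub-mean value inequality on that circle. Since $m-g$ is continuous, the proof is complete.
\end{proof}

\subsubsection{Step 3: the indicator vanishes}
Suppose that $m\not\equiv0$, and let $(a,b)\subset(0,\theta)$ be a component of $\{\vp:m(\vp)>0\}$. Then $m(a)=m(b)=0$, and (T1) shows that $b-a\ge\ell$. By Proposition~\ref{prop:convex}, $m-g$ is trigonometrically convex on $[a,b]$. Applying (T2) to it, we obtain
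\[
m(b-\ell)-g(b-\ell)-g(b)\ge0.
\]
By \eqref{eq:gamma}, $0\le b-\ell<\gamma$. Hence \eqref{eq:mbounds} gives $m(b-\ell)\le2g(b-\ell)$, and so
\[
g(b-\ell)\ge g(b).
\]
This contradicts the hypothesis of Theorem~\ref{thm:criterion}(i). Therefore $m\equiv0$.

\subsubsection{Step 4: conclusion}
Consider $F(\la)=\Gamma u(\la)$. This is an entire function of order at most $\rho$. We show that it is polynomially bounded on every ray except possibly the two edges of $\Sigma$.

Fix $z\in\Sigma^\circ$ and write
\[
u_h=\frac{\beta u_h}{\beta s}\,s+w\quad\text{on }I_-.
\]
The function $w$ satisfies the boundary condition and $\beta w=0$. By \eqref{eq:apriori} and \eqref{eq:local}, $E_w(0)\ls h^{-3/2}$. Since $m(z)=0$, we have $|\beta u_h|\le e^{o(1)/h}$, and Lemma~\ref{lem:s} shows that $\beta u_h/\beta s\to0$. Thus $E_{u_h}(0)\ls h^{-3/2}$. By \eqref{eq:uh}, $F(rz)$ is bounded by a fixed power of $r$ as $r\to\infty$.

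Next fix $z\notin\Sigma$. Then $\|u_h(z)\|\ls1$ by \eqref{eq:numrange}. Using \eqref{eq:local} and undoing the scaling, we find for each fixed $x\ge0$ that
\begin{equation}\label{eq:outside}
|u(x,rz)|\ls r^{-3/4},\qquad|u'(x,rz)|\ls r^{-1/4},\qquad r\to\infty.
\end{equation}
By the Phragm\'en--Lindel\"of principle, $F$ is a polynomial, and \eqref{eq:outside} with $x=0$ shows that $F\equiv0$.

Consequently $u(0,\la)=u'(0,\la)=0$ for all $\la$. Gronwall's inequality for the initial value problem gives
\[
|u(x,\la)|\le C_x\exp\big(C_x|\la|^{1/2}\big).
\]
So $u(x,\cdot)$ is an entire function of order at most $1/2$. By \eqref{eq:outside}, it tends to zero along two distinct rays. The Phragm\'en--Lindel\"of principle shows that it vanishes identically. Hence $u=0$ and $f=0$. \qed

\subsection{Proof of Theorem~\ref{thm:criterion}(ii)}

\subsubsection{Step 1: choice of a sinusoid}

\begin{lemma}\label{lem:sinusoid}
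Under the hypothesis of Theorem~\ref{thm:criterion}(ii), there are $0<a<\vp_1<b<\gamma$ and $\omega\in\C$ such that $k(\vp)=\Re(\omega e^{i\rho\vp})$ satisfies
\[
k<g\ \text{ on }[a,b],\qquad k(a)<-g(a),\qquad k(b)<-g(b),\qquad k(\vp_1)>0.
\]
\end{lemma}
\begin{proof}
Let $d(\vp)=g(\vp)-g(\vp-\ell)$. This function is continuous on $[\ell,\theta]$ and real analytic on $(\ell,\theta)$, and $d(\ell)>0$. Its zeros in $(\ell,\theta)$ are therefore isolated. Put $\vp_0=\inf\{\vp:d(\vp)<0\}$, so that $\ell<\vp_0<\gamma$.

The set of $b<\min\{\gamma,\vp_0+\ell\}$ with $d(b)<0$ is open and non-empty. Choose $b\ne2\ell$ in this set, with $d(b-\ell)\ne0$ in case $b>2\ell$. In that case $d(b-\ell)>0$, because $b-\ell<\vp_0$. Let $\vp_1=b-\ell$ and
\[
k_0(\vp)=g(\vp_1)\cos\rho(\vp-\vp_1)+\rho^{-1}g'(\vp_1)\sin\rho(\vp-\vp_1).
\]
By (T3), $k_0\le g$ on $[\max\{0,\vp_1-\ell\},b]$. Also $k_0(b)=-g(\vp_1)<-g(b)$.

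If $\vp_1>\ell$, take $a=\vp_1-\ell$. Then $k_0(a)=-g(\vp_1)<-g(a)$.

If $\vp_1<\ell$, we claim that $k_0(0)<0$. Otherwise $k_0(0)=0$, and (T1) applied to $g-k_0$ gives $g=k_0$ on $[0,\vp_1]$. Then $g$ is a non-zero multiple of $\sin\rho\vp$ there, contrary to $g(\vp)=O(\vp^{1+1/\alpha})$. Hence $k_0(a)<-g(a)$ for all small $a>0$.

In both cases $k=(1-\eps)k_0$ has the required properties for small $\eps>0$, since $g>0$ on $[a,b]$.
\end{proof}

By continuity, there are $\eps,\delta>0$ such that
\begin{equation}\label{eq:margins}
k\le g-5\eps\ \text{ on }[a,b],\qquad k\le-g-5\eps\ \text{ on }[a,a+\delta]\cup[b-\delta,b].
\end{equation}
In particular, $a+\delta<\vp_1<b-\delta$.

\subsubsection{Step 2: a family of pseudomodes}
In the rest of this proof, $s(\cdot,\la)$ and $Y(\cdot,\la)$ are the solutions of Section~\ref{sec:first} with $h=1$ and $z=\la$. For $\la=re^{i\vp}$, the function $Y(r^{1/\alpha}\,\cdot\,,\la)$ is a power of $r$ times the corresponding solution with $h=r^{-\rho}$ and $z=e^{i\vp}$.

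Choose $\eta>0$ so small that $\Im S(x,e^{i\vp})\ge g(\vp)-\eps$ for $\vp\in[a,b]$ and $x_*\le x\le(1+2\eta)x_*$. Let $\chi$ be a smooth function equal to $1$ on $(-\infty,1+\eta]$ and to $0$ on $[1+2\eta,\infty)$. For $0<\arg\la<\gamma$, put
\[
\chi_\la(x)=\chi\Big(\frac x{x_*(\la)}\Big),\qquad q(\la)=-\frac{\chi_\la'}{Y(\cdot,\la)},\qquad\psi(\la)=(L-\la)^{-1}q(\la).
\]
The function $\chi_\la'$ is supported in
\[
I_\la=[(1+\eta)x_*(\la),(1+2\eta)x_*(\la)],
\]
where $Y$ has no zeros. Thus $\psi$ is a smooth function of $\la$ with values in $\Dom(L)$. Since $\int Yq=1$, formula \eqref{eq:green} shows that $\psi=s$ near $x=0$. Hence
\begin{equation}\label{eq:Gammapsi}
\Gamma\psi(\la)=1.
\end{equation}

The function $\xi_\la=\db\chi_\la$ is also supported in $I_\la$. Since $Y$ and the resolvent are holomorphic,
\[
\db q=-\xi_\la'/Y,\qquad\db\psi=(L-\la)^{-1}\db q.
\]
We insert this in \eqref{eq:green} and integrate by parts, using $(s/Y)'=Y^{-2}$. The result is
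\begin{equation}\label{eq:dbarpsi}
(\db\psi)(x)=Y(x)\int_0^x\frac{\xi_\la(t)}{Y(t)^2}\dd t.
\end{equation}

Let $r\to\infty$ with $\vp\in[a,b]$. By \eqref{eq:Y} and Lemma~\ref{lem:y}(i),
\[
\inf_{I_\la}|Y|\ge e^{(g(\vp)-\eps-o(1))r^\rho},\qquad\|Y\|_{((1+\eta)x_*,\infty)}\le e^{(g(\vp)+o(1))r^\rho}.
\]
The derivatives of $\chi_\la$ and the length of $I_\la$ are polynomially bounded in $r$. Using \eqref{eq:dbarpsi} and \eqref{eq:res}, we conclude that for large $r$
\begin{equation}\label{eq:pseudo}
\begin{gathered}
\|q\|+\|\db q\|\le e^{(-g(\vp)+2\eps)r^\rho},\\
\|\db\psi\|\le e^{(-g(\vp)+3\eps)r^\rho},\qquad\|\psi\|\le e^{(g(\vp)+3\eps)r^\rho}.
\end{gathered}
\end{equation}

\subsubsection{Step 3: correction to an entire function}
Let $\Theta$ be the product of two smooth functions. The first depends on $\vp$, is supported in $(a,b)$ and equals $1$ on $[a+\delta,b-\delta]$. The second depends on $r$, vanishes for $r\le1$ and equals $1$ for $r\ge2$. Define
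\[
\Psi(\la)=\Theta(\la)e^{\omega\la^\rho}\psi(\la),\qquad\la\in\C,
\]
with $\Psi=0$ outside the support of $\Theta$. We have $|e^{\omega\la^\rho}|=e^{k(\vp)r^\rho}$ and
\begin{align*}
(L-\la)\Psi&=e^{\omega\la^\rho}\,\Theta q,\\
\db\Psi&=e^{\omega\la^\rho}\big(\Theta\,\db\psi+\psi\,\db\Theta\big),\\
(L-\la)\db\Psi&=e^{\omega\la^\rho}\big(\Theta\,\db q+q\,\db\Theta\big).
\end{align*}
For $r\ge2$, the function $\db\Theta$ is supported where the second inequality in \eqref{eq:margins} holds. By \eqref{eq:margins} and \eqref{eq:pseudo}, all three expressions are $O(e^{-\eps r^\rho})$ in $L^2(\R_+)$. In particular, $\db\Psi$ decays rapidly in the graph norm of $L$.

With $A$ denoting area measure, put
\[
w(\la)=\frac1\pi\int_\C\frac{\db\Psi(\mu)}{\la-\mu}\dd A(\mu),\qquad u=\Psi-w.
\]
The function $w$ is bounded in the graph norm and $\db w=\db\Psi$. Hence $u$ is entire with values in $\Dom(L)$. Furthermore,
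\[
(L-\la)w(\la)=\frac1\pi\int_\C\frac{(L-\mu)\db\Psi(\mu)}{\la-\mu}\dd A(\mu)-\frac1\pi\int_\C\db\Psi(\mu)\dd A(\mu)
\]
is bounded in $L^2(\R_+)$. So $(L-\la)u(\la)$ is a bounded entire function. By Liouville's theorem, it equals a fixed vector $f$.

By \eqref{eq:Gammapsi}, $\Gamma u(\la)=\Theta(\la)e^{\omega\la^\rho}+O(1)$. This is unbounded on the ray $\arg\la=\vp_1$, so $u\not\equiv0$. Since $u(\la)=(L-\la)^{-1}f$ for $\la\notin\sigma(L)$, we have $f\ne0$. Lemma~\ref{lem:entire} completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:main}(i)}
We may assume that $c=e^{i\theta}$ with $0<\theta<\pi$. The hypothesis says that $2\theta-\ell\le\pi$. If $\ell\le\vp\le\theta$, then $\vp+(\vp-\ell)\le\pi$, and \eqref{eq:mono} gives $g(\vp-\ell)<g(\vp)$. Theorem~\ref{thm:criterion}(i) applies. \qed

\section{Small exponents}\label{sec:small}

We now determine the sign of $g'(\vp)$ for $\vp$ slightly larger than $\pi/2$. Let $z=e^{i\vp}$ with $0<\vp<\theta$, and put
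\[
\kappa=p_*^2=\cos\vp-\cot\theta\sin\vp=\frac{\sin(\theta-\vp)}{\sin\theta}.
\]
For $0<t\le1$ we have
\[
z-V(tx_*)=t^\alpha\kappa(1+\sigma z),\qquad\sigma=\frac{t^{-\alpha}-1}\kappa.
\]
We differentiate \eqref{eq:g}. The boundary term vanishes because $\Im p_*=0$, and we obtain
\begin{equation}\label{eq:gprime}
g'(\vp)=\frac{x_*}{2\sqrt\kappa}\,\mathcal I,\qquad\mathcal I=\int_0^1t^{-\alpha/2}\Re\frac{e^{i\vp}}{\sqrt{1+\sigma e^{i\vp}}}\dd t.
\end{equation}

\begin{lemma}\label{lem:small}
Let $\vp=\pi/2+\tau<\theta$ with $0\le\tau\le2\sqrt\alpha$. As $\alpha\to0$, uniformly in $\theta$ and $\tau$,
\begin{equation}\label{eq:I}
\mathcal I=-\tau\big(1+O(\alpha)\big)+\frac\alpha{2\kappa}\big(1+O(\alpha)\big)+O\Big(\frac{\alpha^2}{\kappa^2}\Big).
\end{equation}
Moreover, $\mathcal I>0$ if $\kappa\le\alpha^{2/3}$ and $\alpha$ is small enough.
\end{lemma}
\begin{proof}
For all $\sigma\ge0$ we have $|1+\sigma e^{i\vp}|\ge\cos\tau$. Taylor's formula in $\sigma$ therefore gives, uniformly in $\sigma\ge0$,
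\[
\Re\frac{e^{i\vp}}{\sqrt{1+\sigma e^{i\vp}}}=-\sin\tau+\frac\sigma2\cos2\tau+O(\sigma^2).
\]
The integrals of $t^{-\alpha/2}(t^{-\alpha}-1)^j$ over $(0,1)$ equal $1+O(\alpha)$, $\alpha+O(\alpha^2)$ and $O(\alpha^2)$ for $j=0,1,2$, respectively. This proves \eqref{eq:I}.

Now let $\kappa\le\alpha^{2/3}$ and put $\nu=\arg(1+\sigma e^{i\vp})$. Then $\arctan(\sigma\cos\tau)\le\nu<\vp$, and the integrand in \eqref{eq:gprime} equals
\[
t^{-\alpha/2}|1+\sigma e^{i\vp}|^{-1/2}\sin(\nu/2-\tau).
\]
It is negative only if $\nu<2\tau$, which forces $\sigma\ls\tau$. Since $t^{-\alpha}-1\ge\alpha(1-t)$, this happens on a set of measure $O(\tau\kappa/\alpha)$. On that set the integrand is $O(\tau)$. The negative part of the integral is therefore $O(\tau^2\kappa/\alpha)=O(\kappa)$.

For $1/4\le t\le1/2$ we have $\sigma\approx\alpha/\kappa\ge\alpha^{1/3}$, which is much larger than $\tau$. There the integrand is bounded below by a constant multiple of
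\[
\min\{\alpha/\kappa,(\kappa/\alpha)^{1/2}\}\ge\alpha^{-1/3}\kappa.
\]
Hence $\mathcal I>0$ for small $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
By part (i), we may assume that $c=e^{i\theta}$ with $\pi/2<\theta<\pi$.

First let $\theta\le\pi/2+\delta$ with $\delta=(1-\eps)\sqrt{2\alpha}$. By \eqref{eq:mono}, $g$ is strictly increasing on $[0,\pi/2]$. Let $\vp=\pi/2+\tau\in(\pi/2,\theta)$. Then $\kappa\le(\delta-\tau)(1+O(\alpha))$, and so
\[
\tau\kappa\le\frac{\delta^2}4\big(1+O(\alpha)\big)=(1-\eps)^2\,\frac\alpha2\big(1+O(\alpha)\big).
\]
If $\kappa\ge\alpha^{2/3}$, then \eqref{eq:I} gives
\[
\kappa\mathcal I\ge\frac\alpha2\big(1-(1-\eps)^2+O(\alpha^{1/3})\big)>0
\]
for small $\alpha$. If $\kappa\le\alpha^{2/3}$, then $\mathcal I>0$ by Lemma~\ref{lem:small}. Thus $g$ is strictly increasing on $[0,\theta]$, and $L$ is complete by Theorem~\ref{thm:criterion}(i).

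Next let $\theta\ge\pi/2+\delta$ with $\delta=(1+\eps)\sqrt{2\alpha}$. Consider $\vp=\pi/2+\tau$ with $\delta/2\le\tau\le\delta/2+\ell$. Recall that $\ell$ and $\theta-\gamma$ are $O(\alpha)$. For small $\alpha$, all these angles are less than $\gamma$, and $\tau\le2\sqrt\alpha$. Since $\kappa$ increases with $\theta$,
\[
\kappa\ge\frac{\sin(\delta-\tau)}{\cos\delta}=\frac\delta2\big(1+o(1)\big).
\]
By \eqref{eq:I}, uniformly in $\theta$,
\[
\mathcal I\le\frac\delta2\Big(-1+\frac{2\alpha}{\delta^2}+o(1)\Big)=\frac\delta2\Big(-1+\frac1{(1+\eps)^2}+o(1)\Big)<0.
\]
So $g$ is strictly decreasing on an interval of length $\ell$ contained in $(0,\gamma)$. By Theorem~\ref{thm:criterion}(ii), $L$ is not complete.
\end{proof}

\subsection{Further remarks}
For fixed $\alpha$, Theorem~\ref{thm:criterion} leaves some values of $\theta$ undecided. These are the values for which the inequality in part (i) fails, but only with equality or only at angles in $[\gamma,\theta]$. Theorem~\ref{thm:main}(ii) shows that such values lie within $o(\sqrt\alpha)$ of $\pi/2+\sqrt{2\alpha}$ as $\alpha\to0$. We do not determine the exact transition for a fixed exponent.

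The exact form of the potential matters in Proposition~\ref{prop:Y}, which relies on the absence of eigenvalues in the sector $0<\arg\la<\gamma$. A lower order perturbation of $cx^\alpha$ may create eigenvalues there, and we make no claim about completeness for such potentials.

\end{document}
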